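\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definitions}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}

\title[Moments of spectral determinants of graphs]{Moments of spectral determinants of graphs with random unitary connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuristics from number theory and quantum chaos predict that a moment of a spectral determinant is a sum of terms related by the functional equation, each given by a product over periodic orbits. We prove such a formula for Jacobi operators on a finite graph twisted by a Haar random $U(N)$ connection, as $N\to\infty$. It holds in the bulk of the spectrum, for moments of every integer order and for every connected weighted graph of minimum degree at least three. We deduce that the local correlations of the determinant are those of the unitary group, and that the analogue of the Keating--Snaith conjecture holds for the even moments of reciprocals of Artin--Ihara $L$-functions.
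\end{abstract}

\maketitle

\section{Introduction and results}

In this paper, we evaluate the integral moments of the spectral determinant of a finite graph, averaged over unitary connections of large rank. The answer is the one given by the recipe of Conrey, Farmer, Keating, Rubinstein, and Snaith~\cite{cfkrs}, with the primitive cycles of the graph in the role of the primes.

Keating and Snaith~\cite{ks} conjectured that, for each positive integer $k$,
\begin{equation}\label{eqn: ks}
\frac1T\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt\sim a_k\prod_{j=0}^{k-1}\frac{j!}{(j+k)!}\,(\log T)^{k^2},
\end{equation}
where $a_k$ is an Euler product. The recipe extends this to shifted moments. One computes the moment where the Euler product converges, continues the result to the critical line, and adds the terms obtained by applying the functional equation to some of the factors.

The same problem arises in quantum chaos, where $\zeta(s)$ is replaced by a spectral determinant and the primes by periodic orbits. Following the resummation of Berry and Keating~\cite{berrykeating}, correlations of spectral determinants have been studied by Kettemann, Klakow, and Smilansky~\cite{kks}, by Keating and M\"uller~\cite{keatingmuller}, and, on graphs, by Kottos and Smilansky~\cite{kottos}. They are expected to agree with random matrix theory at the scale of the level spacing, and to be governed by a classical zeta function at larger separations. These derivations are heuristic, since the sums over orbits do not converge absolutely on the spectrum. Rigorous formulas are known for the classical compact groups~\cite{cfkrs2,bumpgamburd}, for the Gaussian unitary ensemble~\cite{brezinhikami}, and for matrices with independent entries~\cite{shcherbina1,shcherbina2}.

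We keep the graph fixed and place an independent Haar unitary matrix on each edge. For this family, the theorem of Mingo, \'Sniady, and Speicher~\cite{mss} on traces of words in Haar matrices determines the limit of each coefficient in the expansion over orbits. This accounts for one term of the recipe. Hall, Puder, and Sawin~\cite{hps} related the first moment to matching polynomials of coverings. We know of no earlier asymptotic formula for the higher moments in the bulk of the spectrum when the graph has more than one independent cycle.

\begin{definition}
Let $G$ be a finite connected graph in which every vertex has degree at least $3$. Loops and multiple edges are allowed. Let $\cV$ be the set of vertices and $\cE$ the set of directed edges. An edge $e\in\cE$ has origin $o(e)$, terminus $t(e)$, and reverse $\bar e\neq e$. Let $\cE^+$ contain one edge from each pair $\{e,\bar e\}$. We write $e\to f$ if $o(f)=t(e)$ and $f\neq\bar e$.

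Fix weights $a_e=a_{\bar e}>0$ and real numbers $b_v$. Given $U_e\in U(N)$ with $U_{\bar e}=U_e^*$, define an operator on functions $\psi:\cV\to\C^N$ by
\[
(H_U\psi)(v)=b_v\psi(v)+\sum_{o(e)=v}a_eU_e\psi(t(e)).
\]
We define the \textit{moment}
\begin{equation}\label{eqn: moment}
\cM_N(x_1,\dots,x_m):=\int\prod_{j=1}^m\det(x_j-H_U)\,dU,
\end{equation}
where $dU$ is the Haar probability measure on $U(N)^{\cE^+}$.

For $z=(z_e)\in\C^{\cE}$, let $B(z)$ be the matrix given by $(B(z)\phi)_e=z_e\sum_{e\to f}\phi_f$. The \textit{zeta function} of $G$ is
\[
\zeta_G(z):=\det(I-B(z))^{-1}.
\]
A real number $E$ is a \textit{bulk energy} if the equations
\begin{equation}\label{eqn: branch}
\frac{a_e}{g_e}=x-b_{t(e)}-\sum_{e\to f}a_fg_f\qquad(e\in\cE)
\end{equation}
have a solution at $x=E$ with $\im g_e<0$ for every $e$. Two real numbers $E,E'$, possibly equal, are \textit{mirror images} if $G$ is bipartite, $b$ takes constant values $b_1,b_2$ on the two vertex classes, and $E+E'=b_1+b_2$.
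\end{definition}

For small $z$ we have $\zeta_G(z)=\prod_P(1-\prod_{e\in P}z_e)^{-1}$, where $P$ runs over the oriented primitive non-backtracking cycles~\cite{starkterras}. When all the $z_e$ are equal, this is Ihara's zeta function. The equations \eqref{eqn: branch} are the recursions for the Green functions of the branches of the universal covering tree. These Green functions are algebraic~\cite{abs}, and their boundary values show that all but finitely many points of the absolutely continuous spectrum of the tree are bulk energies. We will not need this fact in the proofs. The determinants $\det(E-H_U)$ at two mirror images differ by a factor independent of $U$, so the exclusion of mirror images below removes only the centre of a symmetric spectrum.

Let $E$ be a bulk energy that is not its own mirror image. We show in Section~\ref{sec: zeta} that the solution in the definition is unique and extends to a holomorphic solution $g^+(x)$ of \eqref{eqn: branch} near $E$. A second solution is $g^-(x):=\overline{g^+(\bar x)}$. Put
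\begin{equation}\label{eqn: Fdef}
D_v^{\pm}(x):=x-b_v-\sum_{o(e)=v}a_eg_e^{\pm}(x),\qquad
F^{\pm}(x):=\frac{\prod_{v\in\cV}D_v^{\pm}(x)}{\prod_{e\in\cE^+}\big(1-g_e^{\pm}(x)g_{\bar e}^{\pm}(x)\big)}.
\end{equation}
The latter expression is the formula of \cite{bbgss} for the Floquet function of the tree. For $m$ such solutions $g^1,\dots,g^m$, multiplied edge by edge, define
\begin{equation}\label{eqn: Zdef}
\mathcal Z(g^1,\dots,g^m):=\prod_{i<j}\zeta_G(g^ig^j)\prod_{j}\zeta_G(g^jg^j)^{1/2}.
\end{equation}
At a bulk energy, the square root is found by continuing $\zeta_G(tg^jg^j)^{1/2}$ from the value $1$ at $t=0$ to $t=1$. Nearby, it is defined by continuity.

\begin{theorem}[The recipe for graphs]\label{thm: recipe}
Let $E_1,\dots,E_m$ be bulk energies such that $E_i$ and $E_j$ are not mirror images for any $i\leq j$. Let $m_1,\dots,m_r$ be the multiplicities of the distinct values among them, and put $\nu=\sum_{l}\lfloor m_l^2/4\rfloor$. Fix $C>0$. Then, as $N\to\infty$, uniformly for complex $x_j$ with $|x_j-E_j|\leq C/N$,
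\begin{align}
\cM_N(x_1,\dots,x_m)={}&\sum_{\epsilon\in\{+,-\}^m}\mathcal Z\big(g^{\epsilon_1}(x_1),\dots,g^{\epsilon_m}(x_m)\big)\prod_{j=1}^mF^{\epsilon_j}(x_j)^N\notag\\
&+O\Big(N^{\nu-1}\prod_{j=1}^m|F^+(E_j)|^N\Big).\label{eqn: recipe}
\end{align}
The singularities of the sum along $x_i=x_j$ are removable.
\end{theorem}

\noindent\textit{Note}: The implied constant depends on the weighted graph, the $E_j$, and $C$. Apart from oscillation, the sum has size $N^{\nu}\prod_j|F^+(E_j)|^N$, so the error term saves a factor of $N$. The theorem allows the energies to be separated, to be at the scale of the level spacing, or to form several clusters. It does not treat intermediate separations or the edges of the spectrum.

To describe the case of a single energy, write $g=g^+(E)$ and set
\begin{gather*}
\gamma:=\sum_{v\in\cV}\frac1{D_v^+(E)},\qquad \varrho:=-\frac{\im\gamma}{\pi},\\
\kappa:=4\sum_{e\in\cE}\frac{\im g_e\,\im g_{\bar e}}{|1-g_eg_{\bar e}|^2},\qquad R:=\lim_{t\to1}(1-t)\zeta_G(tg\bar g).
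\end{gather*}
The numbers $\varrho,\kappa,R$ are positive, and $\varrho$ is the density of states of the tree per fundamental domain. Also let
\[
\mathcal S_k(\alpha_1,\dots,\alpha_{2k}):=\sum_{\substack{S\subseteq\{1,\dots,2k\}\\|S|=k}}
\frac{\exp\big(\pi i\sum_{j\in S}\alpha_j-\pi i\sum_{l\notin S}\alpha_l\big)}{\prod_{j\in S,\,l\notin S}2\pi i(\alpha_j-\alpha_l)}.
\]
This entire function is the scaling limit of the autocorrelations of characteristic polynomials on $U(N)$~\cite{cfkrs2}. For example, $\mathcal S_1$ is the sine kernel.

\begin{theorem}\label{thm: universality}
Let $k$ be a positive integer, and let $E$ be a bulk energy that is not its own mirror image. If $x_j=E+\alpha_j/(N\varrho)$ with the $\alpha_j\in\C$ bounded, then
\[
\frac{\cM_N(x_1,\dots,x_{2k})}{|F^+(E)|^{2kN}\big(\kappa R|\zeta_G(g^2)|N\big)^{k^2}}
=\exp\Big(\frac{\re\gamma}{\varrho}\sum_j\alpha_j\Big)\mathcal S_k(\alpha_1,\dots,\alpha_{2k})+O\Big(\frac1N\Big).
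\]
When all $\alpha_j=0$, the main term on the right is $\prod_{j=0}^{k-1}j!/(j+k)!$.
\end{theorem}

Now suppose that $G$ is $(q+1)$-regular, with $a_e=1$ and $b_v=0$. If $U_P$ denotes the product of the $U_e$ around $P$, then
\[
\Lambda_U(u):=\prod_P\det\big(I-u^{|P|}U_P\big)
\]
is the reciprocal of the Artin--Ihara $L$-function, and is the analogue of a twisted Selberg zeta function. By the determinant formula of Ihara, Hashimoto, and Bass~\cite{hashimoto,bass}, it is a polynomial, and
\begin{equation}\label{eqn: bass}
\det(u^{-1}+qu-H_U)=\Phi(u)^N\Lambda_U(u),\qquad \Phi(u):=u^{-|\cV|}(1-u^2)^{|\cV|-|\cE^+|}.
\end{equation}
Hence $\Lambda_U(u)=\chi(u)^N\Lambda_U(1/(qu))$ with $\chi(u):=\Phi(1/(qu))/\Phi(u)$, and the critical circle is $|u|=q^{-1/2}$. In the next statement, numbers are regarded as constant vectors in \eqref{eqn: Zdef}.

\begin{theorem}\label{thm: ihara}
Let $q\geq2$, and let $G$ be connected and $(q+1)$-regular. Let $\theta_1,\dots,\theta_m\in\mathbb R\smallsetminus\pi\mathbb Z$. If $G$ is bipartite, suppose that $\cos\theta_i+\cos\theta_j\neq0$ for all $i\le j$. Define $\nu$ as in Theorem~\ref{thm: recipe} from the multiplicities of the $\cos\theta_j$. If $A$ is a multiset of numbers $u_j=q^{-1/2}e^{i\theta_j}+O(1/N)$, then
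\[
\int\prod_{u\in A}\Lambda_U(u)\,dU=\sum_{S\subseteq A}\mathcal Z\Big((A\smallsetminus S)\cup\frac1{qS}\Big)\prod_{u\in S}\chi(u)^N+O(N^{\nu-1}),
\]
where the sum has $2^m$ terms and is extended by continuity. In particular, let $\theta\in(0,\pi)$, with $\theta\ne\pi/2$ if $G$ is bipartite. Then for every positive integer $k$,
\begin{equation}\label{eqn: ksgraph}
\int\big|\Lambda_U(q^{-1/2}e^{i\theta})\big|^{2k}\,dU
=\big|R\,\zeta_G(e^{2i\theta}/q)\big|^{k^2}\prod_{j=0}^{k-1}\frac{j!}{(j+k)!}\,(\kappa N)^{k^2}+O(N^{k^2-1}),
\end{equation}
where
\[
R=\lim_{z\to1/q}(1-qz)\zeta_G(z),\qquad \kappa=\frac{4|\cV|q(q+1)\sin^2\theta}{(q+1)^2-4q\cos^2\theta}.
\]
\end{theorem}

Equation \eqref{eqn: ksgraph} matches \eqref{eqn: ks} factor by factor: like $\log T$, the quantity $\kappa N$ is $2\pi$ times the mean density of zeros.

Our proof runs as follows. Zirnbauer's colour--flavour transformation~\cite{zirnbauer}, which follows from the orthogonality of Schur functions, turns \eqref{eqn: moment} into the integral of an $N$th power over a product of Grassmannians of fixed dimension. The relevant saddle points do not in general lie on this contour. The main task is to find one contour through all of them on which the integrand is smaller everywhere else. We construct a contour on which the modulus of the integrand is a product over the vertices, and we bound each factor by a sharp determinant inequality. The saddle points then give the terms of the recipe, and their Hessians give the zeta functions. A similar relation between a Hessian and $\zeta_G$ was found by Watanabe and Fukumizu~\cite{wf} for the Bethe free energy.

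The determinant inequality is stated in Section~\ref{sec: inequalities} and proved in Section~\ref{sec: inequalityproofs}. Section~\ref{sec: duality} contains the integral representation, and Section~\ref{sec: zeta} locates the poles of \eqref{eqn: Zdef}. We choose the contour in Section~\ref{sec: contour}, prove Theorem~\ref{thm: recipe} in Section~\ref{sec: mainproof}, and deduce the other two theorems in Section~\ref{sec: consequences}. Appendix~\ref{sec: appendix} supplies a proof of the colour--flavour transformation.

\section{An inequality for determinants of sums of matrices}\label{sec: inequalities}

The two lemmas of this section do not involve the graph. Let $d\geq3$, and let $P_1,\dots,P_d$ be positive definite diagonal $m\times m$ matrices whose sum is $I$. Place each $j\in\{1,\dots,m\}$, independently of the others, in exactly one of the sets $J_1,\dots,J_d$, choosing $J_e$ with probability $(P_e)_{jj}$.

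\begin{lemma}\label{lem: functional}
Let $\phi_1,\dots,\phi_d$ be nonnegative functions on the subsets of $\{1,\dots,m\}$ with $\mathbb E\,\phi_e(J_e)^2=1$. Then $\mathbb E\prod_e\phi_e(J_e)\leq1$, with equality only if every $\phi_e$ is identically $1$.
\end{lemma}

For $m=1$ and equal probabilities, the inequality is a case of a theorem of Carlen, Lieb, and Loss~\cite{cll}. For $m=1$ and general probabilities, it is closely related to Vontobel's concavity theorem for the Bethe entropy~\cite{vontobel}.

\begin{lemma}\label{lem: determinant}
For complex $m\times m$ matrices $V_1,\dots,V_d$, put
\[
\mathcal R(V_1,\dots,V_d):=\Big|\det\sum_eP_eV_e\Big|\,\prod_e\det\big(I-P_e+P_e^{1/2}V_eV_e^*P_e^{1/2}\big)^{-1/2}.
\]
Then $\mathcal R\leq1$, with equality if and only if the $V_e$ are all equal to one unitary matrix. Moreover, $\limsup\mathcal R<1$ as $\max_e\|V_e\|\to\infty$.
\end{lemma}

\section{An integral over Grassmannians}\label{sec: duality}

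Let $\psi,\omega$ be $N\times m$ matrices and $\bar\psi,\bar\omega$ be $m\times N$ matrices whose entries are distinct generators of an exterior algebra. For an $m\times m$ matrix $Z$, write $Z[\psi]:=\sum_{i,j,n}\bar\psi_{in}Z_{ij}\psi_{nj}$. Let $dZ$ be Lebesgue measure on $\C^{m\times m}$, and let
\[
d\mu_N(Z):=c_N\det(I+Z^*Z)^{-N-2m}\,dZ
\]
be normalized to have mass $1$. By Laplace's method,
\begin{equation}\label{eqn: cN}
c_N=(N/\pi)^{m^2}\big(1+O(1/N)\big).
\end{equation}
The next lemma is the fermionic case of the transformation in \cite{zirnbauer}.

\begin{lemma}\label{lem: colourflavour}
We have
\[
\int_{U(N)}\exp\big(\tr\bar\psi U\omega+\tr\bar\omega U^*\psi\big)\,dU=\int\exp\big(Z[\psi]-Z^*[\omega]\big)\,d\mu_N(Z).
\]
\end{lemma}

Its proof is in Appendix~\ref{sec: appendix}.

Let $\cY$ be the complex manifold of pairs $(W,W')$ of complementary $m$-dimensional subspaces of $\C^{2m}$. We use the chart
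\[
W=\{(\xi,Z\xi):\xi\in\C^m\},\qquad W'=\{(Z'\eta,\eta):\eta\in\C^m\},
\]
where $\det(I-ZZ')\neq0$. If $\Pi$ is the projection onto $W$ along $W'$, then
\begin{equation}\label{eqn: metric}
\tfrac12\tr(d\Pi)^2=-\tr\big((I-ZZ')^{-1}dZ\,(I-Z'Z)^{-1}dZ'\big)
\end{equation}
is a holomorphic quadratic form invariant under $GL_{2m}(\C)$.

For a positive definite Hermitian form $h$ on $\C^{2m}$, let $\cY_h$ be the set of pairs that are orthogonal for $h$. For the standard form $h_0$, it is a Grassmannian given in the chart by $Z'=-Z^*$. There \eqref{eqn: metric} is a Riemannian metric with volume element $\det(I+Z^*Z)^{-2m}dZ$. Every $\cY_h$ is a translate of $\cY_{h_0}$ by an element of $GL_{2m}(\C)$. Thus it too is a compact Riemannian manifold under \eqref{eqn: metric}, and its complexified tangent spaces are the tangent spaces of $\cY$.

Take one copy of $\cY$ for each $e\in\cE^+$, with coordinates $(Z_e,Z_{\bar e})$. For $X=\diag(x_1,\dots,x_m)$, define
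\begin{equation}\label{eqn: fdef}
f_X:=\frac{\prod_{v\in\cV}\det\big(X-b_v-\sum_{o(e)=v}a_eZ_e\big)}{\prod_{e\in\cE^+}\det(I-Z_eZ_{\bar e})}.
\end{equation}
The numerator and denominator are both linear in the minors of each $Z_e$, which are the Pl\"ucker coordinates of the corresponding subspace. In these coordinates the denominator is the product of the pairings $W\wedge W'$, which do not vanish on $\cY$. Therefore $f_X$ is holomorphic on all of $\cY^{\cE^+}$.

\begin{lemma}\label{lem: duality}
For any positive definite Hermitian forms $h_e$, $e\in\cE^+$,
\[
\cM_N(x_1,\dots,x_m)=c_N^{|\cE^+|}\int_{\Gamma}f_X^N\,d\vol,\qquad\text{where }\Gamma=\prod_{e\in\cE^+}\cY_{h_e}.
\]
\end{lemma}

\begin{proof}
Attach matrices of generators $\psi_v,\bar\psi_v$ to each vertex. The product $\prod_j\det(x_j-H_U)$ is the Berezin integral of
\[
\exp\Big(-\sum_v(X-b_v)[\psi_v]+\sum_{e\in\cE}a_e\tr\bar\psi_{o(e)}U_e\psi_{t(e)}\Big).
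\]
For each $e\in\cE^+$, apply Lemma~\ref{lem: colourflavour} after substituting $\sqrt{a_e}$ times the generators at $o(e)$ for $\psi,\bar\psi$, and $\sqrt{a_e}$ times those at $t(e)$ for $\omega,\bar\omega$. This substitution is an algebra homomorphism even when $e$ is a loop. With $Z_{\bar e}=-Z_e^*$, the exponent becomes $-\sum_v(X-b_v-\sum_{o(e)=v}a_eZ_e)[\psi_v]$. Its Berezin integral is the $N$th power of the numerator of \eqref{eqn: fdef}. This proves the lemma when every $h_e$ is $h_0$.

If $\phi$ is holomorphic on $\cY$, then $T\mapsto\int_{\cY_{h_0}}\phi(Ty)\,d\vol(y)$ is holomorphic on $GL_{2m}(\C)$ and constant on $U(2m)$. It is therefore constant, so we may change the forms one at a time.
\end{proof}

\section{The poles of the zeta factors}\label{sec: zeta}

Call $(E,g)$ a \textit{bulk solution} if $E$ is real, $g$ solves \eqref{eqn: branch} at $x=E$, and the $g_e$ lie all in the lower or all in the upper open half-plane. Define $D_v=E-b_v-\sum_{o(e)=v}a_eg_e$ and
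\[
s_e:=|\im g_e|,\qquad \sigma_v:=\sum_{o(e)=v}a_es_e=|\im D_v|,\qquad K_e:=(1-g_eg_{\bar e})^{-1}.
\]
If $v=o(e)$, then \eqref{eqn: branch} for the edge $\bar e$ says that
\begin{equation}\label{eqn: D}
D_v=a_e\big(g_{\bar e}^{-1}-g_e\big),\qquad\text{or equivalently}\qquad K_eg_{\bar e}=a_e/D_v.
\end{equation}
In particular $K_e$ is finite, because $D_v\neq0$. The imaginary part of \eqref{eqn: branch} is
\begin{equation}\label{eqn: current}
\frac{a_es_e}{|g_e|^2}=\sum_{e\to f}a_fs_f=\sigma_{t(e)}-a_es_{\bar e}.
\end{equation}

\begin{lemma}\label{lem: separation}
Let $(E,g)$ and $(E',g')$ be bulk solutions such that $E,E'$ are not mirror images. Suppose that $\prod g_e=\prod g'_e$ along every closed walk from a given vertex, with backtracking allowed. Then $E=E'$ and $g=g'$.
\end{lemma}

\begin{proof}
The hypothesis extends to closed walks from any vertex. Indeed, join the given vertex to it by a path, and compare the closed walk that goes out and back with the one that has the new walk inserted.

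The walk $e\bar e$ shows that $K_e=K_e'$. By \eqref{eqn: D} we have $a_eg_e=D_{o(e)}(K_e-1)$. Hence $g'_e=\lambda_{o(e)}g_e$, where $\lambda_v=D'_v/D_v$. It follows that $\lambda_v\lambda_w=1$ for adjacent $v,w$, and that
\begin{equation}\label{eqn: lambda}
E'-b_v=\lambda_v(E-b_v).
\end{equation}
It suffices to show that $\lambda$ is identically $1$. If $G$ has a closed walk of odd length, then $\lambda$ is a constant $\pm1$, and the hypothesis for that walk excludes $-1$.

If $G$ is bipartite, then $\lambda$ takes values $\lambda_1$ and $\lambda_1^{-1}$ on the two classes. Suppose that $\lambda_1\neq1$. By \eqref{eqn: lambda}, $b$ takes constant values $b_1,b_2$ on the classes, and $(E'-b_1)(E'-b_2)=(E-b_1)(E-b_2)$. Thus $E+E'=b_1+b_2$ or $E=E'$. In the second case \eqref{eqn: lambda} gives $b_1=b_2=E$. In both cases $E,E'$ are mirror images, which is a contradiction.
\end{proof}

Since $G$ is connected with all degrees at least $3$, any directed edge can be reached from any other by steps $e\to f$; see \cite{kotanisunada}.

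\begin{lemma}\label{lem: eigenvalue}
Let $(E,g)$ and $(E',g')$ be bulk solutions such that $E,E'$ are not mirror images. Then $B(gg')$ has spectral radius at most $1$. It has the eigenvalue $1$ if and only if $E=E'$ and $g'=\bar g$, and this eigenvalue is then algebraically simple.
\end{lemma}

\begin{proof}
Put $\tau_e=a_e(s_es_e')^{1/2}$. By \eqref{eqn: current} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn: CS}
|g_eg'_e|\sum_{e\to f}\tau_f\leq\tau_e.
\end{equation}
This bounds the spectral radius. If $g'=\bar g$, then $\tau$ is a positive eigenvector with eigenvalue $1$ of an irreducible nonnegative matrix. The eigenvalue is then simple by the Perron--Frobenius theorem.

Conversely, suppose that $B(gg')\phi=\phi$, with $\max_e|\phi_e|/\tau_e=1$. Let $e$ attain the maximum. Then equality holds in the triangle inequality and in \eqref{eqn: CS}. So on the edges $f$ with $e\to f$ we have $|\phi_f|=\tau_f$, and both $\arg\phi_f$ and $s_f'/s_f$ are constant. By irreducibility, every $e$ attains the maximum.

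Any two edges leaving a vertex $v$ follow a common edge, since $v$ has degree at least $3$. Therefore $\phi_f=\beta_{o(f)}a_fs_f$ for some nonzero numbers $\beta_v$. The eigenvalue equation and \eqref{eqn: current} now give $g_e'/\bar g_e=\beta_{o(e)}/\beta_{t(e)}$. Lemma~\ref{lem: separation}, applied to $(E,\bar g)$ and $(E',g')$, finishes the proof.
\end{proof}

If $g$ and $g'$ solve \eqref{eqn: branch} at $x$ and $y$, respectively, then subtraction gives
\begin{equation}\label{eqn: difference}
\big(I-B(gg')\big)\phi=-(x-y)gg',\qquad\text{where }\phi_e=a_e(g_e-g'_e).
\end{equation}
Let $E$ be a bulk energy that is not its own mirror image. Take $x=y=E$, with $g$ in the lower half-plane and $g'$ in the upper. Then $\phi\neq0$, and Lemma~\ref{lem: eigenvalue} gives $g'=\bar g$. This proves the uniqueness asserted in the introduction.

Up to invertible diagonal factors, the Jacobian matrix of \eqref{eqn: branch} is $I-B(g^2)$, which is invertible by Lemma~\ref{lem: eigenvalue}. The implicit function theorem therefore gives the functions $g^\pm(x)$. The lemma also shows that $I-tB(g^2)$ is invertible for $0\le t\le1$, so the square roots in \eqref{eqn: Zdef} are well defined.

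\begin{lemma}\label{lem: residue}
Let $E$ be a bulk energy that is not its own mirror image. The logarithmic derivatives of $F^+$ and $F^-$ at $E$ are $\gamma$ and $\bar\gamma$. The function $(x-y)\zeta_G(g^+(x)g^-(y))$ is holomorphic near $(E,E)$, and its value there is $\kappa R/(\gamma-\bar\gamma)$.
\end{lemma}

\begin{proof}
The logarithmic derivative with respect to $g_e$ of the expression for $F^\pm$ in \eqref{eqn: Fdef} is $-a_e/D_{o(e)}+K_eg_{\bar e}$. It vanishes by \eqref{eqn: D}. Only the explicit dependence on $x$ remains, and this proves the first claim.

Let $g=g^+(E)$, and let $\ell$ be the row vector with $\ell_e=|K_e|^2s_{\bar e}/a_e$. By \eqref{eqn: D}, $\ell_e|g_e|^2=a_es_{\bar e}/|D_{t(e)}|^2$. Hence, if $v=o(f)$, then \eqref{eqn: current} and \eqref{eqn: D} give
\[
\sum_{e:\,e\to f}\ell_e|g_e|^2=\frac{\sigma_v-a_fs_f}{|D_v|^2}=\frac{a_fs_{\bar f}}{|g_{\bar f}D_v|^2}=\ell_f.
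\]
So $\ell$ is a left null vector of $I-B(g\bar g)$.

Near $(E,E)$, the matrix $I-B(g^+(x)g^-(y))$ has a simple holomorphic eigenvalue $\lambda(x,y)$ close to $0$, with a holomorphic left eigenvector that equals $\ell$ at $(E,E)$. Apply this eigenvector to \eqref{eqn: difference}. At $(E,E)$ we have
\[
\ell\cdot\phi=-2i\sum_e|K_e|^2s_es_{\bar e}=-\frac{i\kappa}2,\qquad
\ell\cdot g\bar g=\sum_v\frac{\sigma_v}{|D_v|^2}=-\im\gamma.
\]
Thus $\lambda(x,y)/(x-y)$ is holomorphic, with the nonzero value $(\gamma-\bar\gamma)/\kappa$ at $(E,E)$. The product of the other eigenvalues at $(E,E)$ is $1/R$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem: functional} and \ref{lem: determinant}}\label{sec: inequalityproofs}

\begin{proof}[Proof of Lemma~\ref{lem: functional}]
First let $m=1$, and write $p_e=P_e$, $x_e=\phi_e(\emptyset)$, and $y_e=\phi_e(\{1\})$. We show for all $d\geq1$ and all $x_e,y_e\geq0$ that
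\begin{equation}\label{eqn: scalar}
\sum_ep_ey_e\prod_{f\neq e}x_f\leq\prod_en_e^{1/2},\qquad\text{where } n_e=(1-p_e)x_e^2+p_ey_e^2.
\end{equation}
This is trivial for $d=1$. For $d\geq2$, merge the indices $1$ and $2$ into one index with
\[
p=p_1+p_2,\qquad x=x_1x_2,\qquad y=(p_1y_1x_2+p_2x_1y_2)/p.
\]
This does not change the left-hand side of \eqref{eqn: scalar}. With $n=(1-p)x^2+py^2$, expanding gives
\[
n_1n_2-n=p_1p_2\Big((x_1x_2-y_1y_2)^2+\frac{1-p}{p}(y_1x_2-x_1y_2)^2\Big)\geq0.
\]
So \eqref{eqn: scalar} follows by induction on $d$.

Suppose that $d\geq3$, that all $n_e=1$, and that equality holds. Then $p<1$, so both squares vanish, and therefore $(x_1-y_1)(x_2+y_2)=0$. Hence $x_1=y_1=1$. By symmetry the same holds for every index.

For $m>1$, condition on the set in which the element $m$ is placed. Let $\tilde\phi_e$ be the conditional $L^2$ norm of $\phi_e(J_e)$. It depends only on whether $m\in J_e$. By induction on $m$ and the case $m=1$,
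\[
\mathbb E\prod_e\phi_e(J_e)\leq\mathbb E\prod_e\tilde\phi_e\leq1.
\]
If equality holds, then every $\tilde\phi_e$ is identically $1$, and equality holds in each conditional inequality. The induction hypothesis then gives $\phi_e=1$ identically.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: determinant}]
Let $\rho_e(J)$ be the square root of the principal minor of $V_eV_e^*$ indexed by $J$, with $\rho_e(\emptyset)=1$. Then
\[
\|\rho_e\|^2:=\mathbb E\,\rho_e(J_e)^2=\det\big(I-P_e+P_e^{1/2}V_eV_e^*P_e^{1/2}\big).
\]
Let $V$ be the random matrix whose $j$th row is the $j$th row of $V_e$ when $j\in J_e$. By linearity in the rows, $\det\sum_eP_eV_e=\mathbb E\det V$. Fischer's inequality for $VV^*$ gives $|\det V|\leq\prod_e\rho_e(J_e)$. Therefore, by Lemma~\ref{lem: functional},
\[
\mathcal R\leq\mathbb E\prod_e\phi_e(J_e)\leq1,\qquad\text{where }\phi_e=\rho_e/\|\rho_e\|.
\]

If $\mathcal R=1$, then each $\rho_e$ is constant. So all principal minors of $V_eV_e^*$ equal $1$, and $V_e$ is unitary. The rows of $\sum_eP_eV_e$ are then convex combinations of unit vectors, and its determinant has modulus $1$. By Hadamard's inequality each row has norm $1$, which forces the $V_e$ to be equal. The converse is clear.

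Finally, take a sequence along which some $\|V_e\|\to\infty$. Then $\phi_e(\emptyset)=1/\|\rho_e\|\to0$. Along a subsequence all the functions $\phi_f$ converge, and the limit of $\phi_e$ is not identically $1$. The inequality of Lemma~\ref{lem: functional} is strict for the limit functions. This proves the last claim.
\end{proof}

\section{The choice of contour}\label{sec: contour}

Let $E_1,\dots,E_m$ be as in Theorem~\ref{thm: recipe}, and put $X_0=\diag(E_1,\dots,E_m)$. In this section, $g_e$, $D_v$, $s_e$, and $\sigma_v$ denote the diagonal $m\times m$ matrices whose $j$th entries are the quantities of Section~\ref{sec: zeta} for the solution $g^+(E_j)$. We also write $g_e^+=g_e$ and $g_e^-=\bar g_e$, and similarly for $D_v$. For $v=o(e)$, define
\[
p_e:=a_es_e\sigma_v^{-1},\qquad c_e:=g_e+p_eD_v/a_e.
\]
Both matrices are real, since $\im g_e=-s_e$ and $\im D_v=\sigma_v$. From the definitions and \eqref{eqn: D},
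\begin{gather}
\sum_{o(e)=v}p_e=I,\qquad \sum_{o(e)=v}a_ec_e=X_0-b_v,\label{eqn: sums}\\
g_e^\pm=c_e-p_eD_v^\pm/a_e,\qquad (g_{\bar e}^\pm)^{-1}=c_e+(I-p_e)D_v^\pm/a_e.\label{eqn: gc}
\end{gather}

For each $e\in\cE$, define a positive definite Hermitian form on $\C^{2m}$ by
\begin{equation}\label{eqn: hdef}
h_e(\xi,\eta):=\big\|s_e^{-1/2}(\eta-g_e\xi)\big\|^2+\big\|s_{\bar e}^{-1/2}(\xi-g_{\bar e}\eta)\big\|^2.
\end{equation}
It satisfies $h_e(\xi,\eta)=h_{\bar e}(\eta,\xi)$. By \eqref{eqn: current},
\[
s_e^{-1}=a_e(\sigma_vp_e)^{-1},\qquad |g_{\bar e}|^2s_{\bar e}^{-1}=a_e\big(\sigma_v(I-p_e)\big)^{-1}.
\]
Completing the square in $\eta$ with the help of \eqref{eqn: gc}, we obtain
\begin{equation}\label{eqn: hsquare}
h_e(\xi,\eta)=a_e\big\|\big(\sigma_vp_e(I-p_e)\big)^{-1/2}(\eta-c_e\xi)\big\|^2+a_e^{-1}\big\|\sigma_v^{-1/2}|D_v|\xi\big\|^2.
\end{equation}
From now on, $\Gamma$ is the contour of Lemma~\ref{lem: duality} for these forms.

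Let $\mathcal G\cong\prod_lU(m_l)$ be the group of unitary matrices that commute with $X_0$. It acts by conjugating all the $Z_e$ simultaneously. This action preserves $\Gamma$, its metric, and $f_{X_0}$. For $\epsilon\in\{+,-\}^m$, let $Z^\epsilon$ be the point with
\[
Z_e^\epsilon=\diag\big(g_e^{\epsilon_1}(E_1),\dots,g_e^{\epsilon_m}(E_m)\big)\qquad(e\in\cE).
\]

\begin{lemma}\label{lem: maximum}
On $\Gamma$ we have $|f_{X_0}|\leq\prod_j|F^+(E_j)|$. The set where equality holds is the union of the $\mathcal G$-orbits of the points $Z^\epsilon$.
\end{lemma}

\begin{proof}
If $Z_e=g_e$ and $Z_{\bar e}=g_{\bar e}$, then the first term of \eqref{eqn: hdef} vanishes on $W$ and the second on $W'$. So this point lies on $\Gamma$. By \eqref{eqn: hsquare}, $h_e$ is a direct sum of $m$ binary forms with real coefficients. Hence every $Z^\epsilon$ lies on $\Gamma$. Also $f_{X_0}(Z^\epsilon)=\prod_jF^{\epsilon_j}(E_j)$, so equality holds on the orbits.

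We next prove the inequality. Consider a point of $\Gamma$ in the chart, and for $v=o(e)$ define $\Delta_e$ and $V_e$ by
\[
Z_e=c_e-p_e\Delta_e/a_e,\qquad V_e=\sigma_v^{-1/2}\Delta_e|D_v|^{-1}\sigma_v^{1/2}.
\]
By \eqref{eqn: sums}, the factor of \eqref{eqn: fdef} at $v$ is $\det\sum_{o(e)=v}p_e\Delta_e$. Its modulus is
\[
|\det D_v|\cdot\Big|\det\sum_{o(e)=v}p_eV_e\Big|.
\]
With $\xi'=\sigma_v^{-1/2}|D_v|\xi$, equation \eqref{eqn: hsquare} gives
\[
a_eh_e(\xi,Z_e\xi)=\big\|p_e^{1/2}(I-p_e)^{-1/2}V_e\xi'\big\|^2+\|\xi'\|^2.
\]
So the Gram determinant of $W$ is a constant multiple of
\[
\det\big(I-p_e+p_e^{1/2}V_eV_e^*p_e^{1/2}\big).
\]
Since $h_e(Z_{\bar e}\eta,\eta)=h_{\bar e}(\eta,Z_{\bar e}\eta)$, the Gram determinant of $W'$ is a constant multiple of the same expression for $\bar e$. As $W$ and $W'$ are orthogonal, the product of these Gram determinants is $\det(h_e)|\det(I-Z_eZ_{\bar e})|^2$. It follows that
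\begin{equation}\label{eqn: factorization}
|f_{X_0}|=\prod_j|F^+(E_j)|\cdot\prod_{v\in\cV}\mathcal R\big((V_e)_{o(e)=v}\big),
\end{equation}
where $\mathcal R$ is formed with the matrices $p_e$. Here the constant is fixed by evaluating at $Z_e=g_e$, where $V_e=D_v|D_v|^{-1}$ is unitary.

The chart is dense in $\Gamma$, and some $V_e$ becomes unbounded as we approach a point outside it. Thus Lemma~\ref{lem: determinant} proves the inequality. It also shows that a point of equality lies in the chart and has $\Delta_e=\Delta_v$ depending only on $v=o(e)$, with
\begin{equation}\label{eqn: unitary}
\Delta_v^*\sigma_v^{-1}\Delta_v=\sigma_v^{-1}|D_v|^2.
\end{equation}

It remains to identify such a point. By \eqref{eqn: hsquare}, the orthogonality of $W$ and $W'$ reads
\[
\Delta_v^*\sigma_v^{-1}(I-p_e)^{-1}(I-c_eZ_{\bar e})=a_e^{-1}\sigma_v^{-1}|D_v|^2Z_{\bar e}.
\]
Substituting \eqref{eqn: unitary} and cancelling $\Delta_v^*\sigma_v^{-1}$, we find that for all $e\in\cE$,
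\begin{equation}\label{eqn: Zc}
Z_e=c_e-p_e\Delta_v/a_e,\qquad Z_{\bar e}^{-1}=c_e+(I-p_e)\Delta_v/a_e.
\end{equation}

Put $Y_v^\pm=\sigma_v^{-1}(D_v^\pm-\Delta_v)$, so that $Y_v^+-Y_v^-=2iI$. Let $e$ run from $v$ to $w$. Subtract \eqref{eqn: gc} from \eqref{eqn: Zc} and use \eqref{eqn: current} to get
\[
Z_e-g_e^\pm=s_eY_v^\pm,\qquad (g_e^\pm)^{-1}-Z_e^{-1}=s_e|g_e|^{-2}Y_w^\pm.
\]
The identity $Z-g=g(g^{-1}-Z^{-1})Z$ now gives
\begin{equation}\label{eqn: transport}
g_e^{\mp}Y_v^\pm=Y_w^\pm Z_e.
\end{equation}

Let $\mathcal K_v\subset\C^m\oplus\C^m$ be the image of the injective map $\xi\mapsto(Y_v^+\xi,Y_v^-\xi)$. By \eqref{eqn: transport}, the diagonal matrix $g_e^-\oplus g_e^+$ maps $\mathcal K_v$ onto $\mathcal K_w$. Hence $\mathcal K_v$ is invariant under the product of these matrices along any closed walk from $v$. By Lemma~\ref{lem: separation}, the joint eigenspaces of these products are the $2r$ coordinate subspaces indexed by a summand $\C^m$ and a value of the energy. So $\mathcal K_v$ is the direct sum of its intersections with these subspaces.

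Suppose that the image of $\xi$ lies in the subspace belonging to the energy $E$ in one of the summands. Then one of $Y_v^\pm\xi$ is zero and the other is $\pm2i\xi$. Thus $\xi$ is supported on $\{j:E_j=E\}$, and $\Delta_v\xi$ equals $D_v^+(E)\xi$ or $D_v^-(E)\xi$. It follows that $\Delta_v$ is block diagonal, with eigenvalues in $\{D_v^+(E),D_v^-(E)\}$ on the block of $E$. By \eqref{eqn: unitary}, each block is a multiple of a unitary matrix.

After conjugating by an element of $\mathcal G$, we may therefore assume that $\Delta_v=\diag(D_v^{\epsilon_j}(E_j))$ for one vertex $v$ and some $\epsilon$. If $e$ runs from $v$ to $w$, then \eqref{eqn: Zc} and \eqref{eqn: gc} give first $Z_{\bar e}=Z^\epsilon_{\bar e}$ and then $\Delta_w=\diag(D_w^{\epsilon_j}(E_j))$. Since $G$ is connected, the point is $Z^\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm: recipe}}\label{sec: mainproof}

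We use two standard results. The first is the method of stationary phase for a complex phase \cite[Theorem~7.7.5]{hormander}. Suppose that $S$ is smooth near $0\in\mathbb R^n$, that $\re S\leq0$, and that $S(y)=-y^{\mathsf T}Ly+O(|y|^3)$ with $L$ symmetric and invertible. Then, for smooth $\phi$ with sufficiently small support,
\begin{equation}\label{eqn: stationary}
\int e^{NS(y)}\phi(y)\,dy=\Big(\frac\pi N\Big)^{n/2}\Big((\det L)^{-1/2}\phi(0)+O(1/N)\Big).
\end{equation}
This is uniform in smooth compact families of phases and for $\phi$ with uniformly bounded derivatives. The square root is continued along the segment from $I$ to $L$.

The second is the Harish-Chandra formula, which is a case of the Duistermaat--Heckman theorem~\cite{dh}. Let $\mathrm{Gr}(k,n)$ be the manifold of orthogonal projections $\Pi$ of rank $k$ in $\C^n$, with the metric $\frac12\tr(d\Pi)^2$. For $\tau=\diag(\tau_1,\dots,\tau_n)$,
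\begin{equation}\label{eqn: HC}
\pi^{-k(n-k)}\int_{\mathrm{Gr}(k,n)}e^{\tr\tau\Pi}\,d\vol=\sum_{|S|=k}\frac{\exp\big(\sum_{i\in S}\tau_i\big)}{\prod_{i\in S,\,j\notin S}(\tau_i-\tau_j)}.
\end{equation}

Write $X=X_0+\alpha/N$, with $\alpha=\diag(\alpha_1,\dots,\alpha_m)$ bounded. Since $f_X=f_{X_0}+O(1/N)$ on $\Gamma$, Lemma~\ref{lem: maximum} allows us to restrict the integral in Lemma~\ref{lem: duality} to small neighbourhoods of the orbits of the $Z^\epsilon$. The error is exponentially small compared with $\prod_j|F^+(E_j)|^N$.

Fix $\epsilon$, and let $\mathcal O$ be the orbit of $Z^\epsilon$. If $k_l$ signs in the $l$th cluster are $+$, then $\mathcal O\cong\prod_l\mathrm{Gr}(k_l,m_l)$. Its real dimension is $2\nu_\epsilon$, where
\[
\nu_\epsilon:=\sum_lk_l(m_l-k_l)\leq\nu.
\]
Write $g^j=g^{\epsilon_j}(E_j)$. Call a pair $(i,j)$ \textit{resonant} if $E_i=E_j$ and $\epsilon_i\neq\epsilon_j$. There are $2\nu_\epsilon$ resonant ordered pairs.

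We first compute the Hessian. In this section, $g_e$, $D_v$, and $K_e$ denote the diagonal matrices formed from $g^1,\dots,g^m$. Put $Z_e=g_e+\delta_e$. The metric \eqref{eqn: metric} at $Z^\epsilon$ is given by the symmetric bilinear form
\[
\langle\delta,\delta'\rangle=-\frac12\sum_{e\in\cE}\tr\big(K_e\delta_eK_e\delta'_{\bar e}\big).
\]
In the expansion of $\log f_{X_0}$, the linear terms cancel by \eqref{eqn: D}. The vertex $v$ contributes the quadratic term
\[
-\tfrac12\tr\Big(D_v^{-1}\sum_{o(e)=v}a_e\delta_e\Big)^2.
\]
The edge $e\in\cE^+$ contributes
\begin{multline*}
\tr(K_e\delta_e\delta_{\bar e})+\tfrac12\tr\big(K_e\delta_eg_{\bar e}+K_eg_e\delta_{\bar e}\big)^2\\
=\tr(K_e\delta_eK_e\delta_{\bar e})+\tfrac12\tr\big(a_eD_{o(e)}^{-1}\delta_e\big)^2+\tfrac12\tr\big(a_eD_{t(e)}^{-1}\delta_{\bar e}\big)^2,
\end{multline*}
where we used \eqref{eqn: D} and $I+g_{\bar e}K_eg_e=K_e$. Define
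\[
(\cB\delta)_e:=a_e^{-1}g_e\Big(\sum_{e\to f}a_f\delta_f\Big)g_e.
\]
By \eqref{eqn: D},
\[
\langle\delta,\cB\delta'\rangle=-\frac12\sum_v\sum_{\substack{o(e)=o(f)=v\\e\neq f}}a_ea_f\tr\big(D_v^{-1}\delta_eD_v^{-1}\delta'_f\big).
\]
Thus $\cB$ is symmetric, and adding the contributions gives
\begin{equation}\label{eqn: hessian}
\log\frac{f_{X_0}(Z^\epsilon+\delta)}{f_{X_0}(Z^\epsilon)}=-\langle\delta,(I-\cB)\delta\rangle+O(\|\delta\|^3).
\end{equation}

On the $(i,j)$ entries of the $\delta_e$, the operator $\cB$ is conjugate to $B(g^ig^j)$. By Lemma~\ref{lem: eigenvalue}, its eigenvalue $1$ has algebraic multiplicity $2\nu_\epsilon$. All points of $\mathcal O$ are critical, so the complexified tangent space of $\mathcal O$ lies in the kernel of $I-\cB$, and it accounts for this whole multiplicity. By symmetry, $\cB$ preserves the complexified normal space of $\mathcal O$ in $\Gamma$. On that space, $I-t\cB$ has determinant
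\[
(1-t)^{-2\nu_\epsilon}\prod_{i,j}\zeta_G(tg^ig^j)^{-1}.
\]
Let $t$ increase from $0$ to $1$. We find that the restriction $L$ of $I-\cB$ to the normal space is invertible, with
\begin{equation}\label{eqn: normal}
(\det L)^{-1/2}=\mathcal Z^*_\epsilon\prod_lR_l^{k_l(m_l-k_l)}.
\end{equation}
Here $\mathcal Z_\epsilon^*$ is the product \eqref{eqn: Zdef} with the resonant pairs omitted, and $R_l,\kappa_l,\gamma_l$ denote the values of $R,\kappa,\gamma$ at the energy of the $l$th cluster. By $\mathcal G$-invariance, \eqref{eqn: normal} holds at every point of $\mathcal O$.

We next find the metric on $\mathcal O$. A tangent vector at $Z^\epsilon$ has the form $\delta_e=[\Omega,g_e]$, with $\Omega$ block diagonal and anti-Hermitian. For a resonant pair,
\[
(\delta_e)_{ij}(\delta_{\bar e})_{ji}=-4|\Omega_{ij}|^2\,\im g^i_e\,\im g^i_{\bar e},
\]
and all other entries vanish. Hence $\langle\delta,\delta\rangle=\sum_l\kappa_l\sum|\Omega_{ij}|^2$, where the inner sum is over $i,j$ in the $l$th cluster with $\epsilon_i=+$ and $\epsilon_j=-$. On the factor $\mathrm{Gr}(k_l,m_l)$, this is $\kappa_l$ times the metric in \eqref{eqn: HC}.

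Near $\mathcal O$ we have, together with all derivatives,
\[
(f_X/f_{X_0})^N=\exp\Big(\sum_v\tr\alpha\Big(X_0-b_v-\sum_{o(e)=v}a_eZ_e\Big)^{-1}\Big)+O(1/N).
\]
At the point $(\Pi_l)_l$ of $\mathcal O$, the exponent is $\sum_l\tr\alpha^{(l)}\big(\bar\gamma_l+(\gamma_l-\bar\gamma_l)\Pi_l\big)$, where $\alpha^{(l)}$ is the $l$th block of $\alpha$.

Now apply \eqref{eqn: stationary} on the normal slices of a tubular neighbourhood of $\mathcal O$. Its hypotheses hold by Lemma~\ref{lem: maximum} and the invertibility of $L$. By \eqref{eqn: cN}, the powers of $N/\pi$ combine to $(N/\pi)^{\nu_\epsilon}$. Integrate along $\mathcal O$ by \eqref{eqn: HC}. This produces one term for each point $Z^{\epsilon'}$ of $\mathcal O$. Summing over the orbits, we obtain
\begin{multline}\label{eqn: limit}
\cM_N(x_1,\dots,x_m)=\sum_\epsilon\mathcal Z^*_\epsilon\prod_jF^{\epsilon_j}(E_j)^Ne^{\gamma^{(j)}\alpha_j}
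\prod_l\prod_{(i,j)}\frac{N\kappa_lR_l}{(\gamma_l-\bar\gamma_l)(\alpha_i-\alpha_j)}\\
+O\Big(N^{\nu-1}\prod_j|F^+(E_j)|^N\Big).
\end{multline}
For $j$ in the $l$th cluster, $\gamma^{(j)}$ is $\gamma_l$ if $\epsilon_j=+$ and $\bar\gamma_l$ if $\epsilon_j=-$. The last product is over $i,j$ in the $l$th cluster with $\epsilon_i=+$ and $\epsilon_j=-$.

On the torus $|\alpha_j|=C+j$, the $\alpha_j$ are at mutual distance at least $1$. There, Lemma~\ref{lem: residue} shows that each term of the sum in \eqref{eqn: recipe} is $1+O(1/N)$ times the corresponding term of \eqref{eqn: limit}. The latter is $O(N^\nu\prod_j|F^+(E_j)|^N)$. So \eqref{eqn: recipe} holds on this torus.

Finally, multiply the sum in \eqref{eqn: recipe} by $\prod(x_i-x_j)$, taken over $i<j$ with $E_i=E_j$. By Lemmas~\ref{lem: eigenvalue} and \ref{lem: residue}, the result is holomorphic near $(E_1,\dots,E_m)$. It is antisymmetric within each cluster, so the sum itself is holomorphic there. The maximum principle extends \eqref{eqn: recipe} from the torus to the polydisc that it bounds. This proves Theorem~\ref{thm: recipe}.

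\section{Proofs of Theorems~\ref{thm: universality} and \ref{thm: ihara}}\label{sec: consequences}

\begin{proof}[Proof of Theorem~\ref{thm: universality}]
Apply \eqref{eqn: limit} with one cluster of size $2k$, and with $\alpha_j/\varrho$ in place of $\alpha_j$. By \eqref{eqn: HC}, the terms with $k+n$ positive signs contribute $O(N^{k^2-n^2}|F^+(E)|^{2kN})$ in total. So only $n=0$ affects the main term. For those terms,
\[
\mathcal Z^*_\epsilon=|\zeta_G(g^2)|^{k^2},\qquad \prod_jF^{\epsilon_j}(E)=|F^+(E)|^{2k}.
\]
Since $\gamma=\re\gamma-\pi i\varrho$, we get the stated formula on letting $S$ be the set of indices with negative sign.

By \eqref{eqn: HC}, $\mathcal S_k(0,\dots,0)=\pi^{-k^2}\vol\mathrm{Gr}(k,2k)$. This is the Pl\"ucker degree of the Grassmannian divided by $(k^2)!$, which equals $\prod_{j=0}^{k-1}j!/(j+k)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ihara}]
Put $E_j=2\sqrt q\cos\theta_j$ and $x_j=u_j^{-1}+qu_j$. The constant vectors $u_j$ and $1/(qu_j)$ solve \eqref{eqn: branch} at $x_j$. Hence $E_j$ is a bulk energy, and these vectors are $g^\pm(x_j)$ in some order. The corresponding values of $F^\pm(x_j)$ are $\Phi(u_j)$ and $\Phi(1/(qu_j))$. The first assertion follows on dividing \eqref{eqn: recipe} by $\prod_j\Phi(u_j)^N$ and using \eqref{eqn: bass}.

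Equation \eqref{eqn: ksgraph} follows in the same way from Theorem~\ref{thm: universality}. Here $g=q^{-1/2}e^{-i\theta}$, so that $g\bar g=1/q$ and $q^2|1-g^2|^2=(q+1)^2-4q\cos^2\theta$, while $|\cE|=(q+1)|\cV|$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem: colourflavour}}\label{sec: appendix}

We compare the Schur expansions of the two sides. The connection between this transformation and the integral \eqref{eqn: selberg} below is discussed by Fyodorov and Khoruzhenko~\cite{fk}. The coefficients of $\exp(Z[\psi])$ are, up to sign, products of $N$ minors of $Z$. Each minor is at most $\det(I+Z^*Z)^{1/2}$ in modulus, so the right-hand side of the lemma converges.

Let $H_\lambda$ be the product of the hook lengths of a partition $\lambda$, so that $e^{\tr Y}=\sum_\lambda s_\lambda(Y)/H_\lambda$. Let $Z,P,Q$ be $n\times n$ matrices, and replace $Z$ by $V_1ZV_2$ with $V_1,V_2$ independent Haar unitary matrices. By Schur orthogonality, the average of $\exp(\tr ZP+\tr Z^*Q)$ over $V_1$ and $V_2$ is
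\begin{equation}\label{eqn: expansion}
\sum_{\ell(\lambda)\leq n}\frac{s_\lambda(PQ)\,s_\lambda(Z^*Z)}{H_\lambda^2\,s_\lambda(1^n)^2}.
\end{equation}
In each degree this is a polynomial identity. It therefore holds when the entries of $P$ and $Q$ are even nilpotent elements of an exterior algebra.

On the left-hand side of the lemma, take $n=N$, $P=-\omega\bar\psi$, and $Q=-\psi\bar\omega$. Let $M=\bar\psi\psi\bar\omega\omega$, which is an $m\times m$ matrix. Anticommutation gives $\tr(PQ)^k=-\tr M^k$ for all $k\geq1$. Hence $s_\lambda(PQ)=s_{\lambda'}(-M)$, where $\lambda'$ is the conjugate partition. In particular, $s_\mu(-M)=0$ unless $\ell(\mu)\leq m$ and $\mu_1\leq N$. By \eqref{eqn: expansion}, the left-hand side of the lemma is
\[
\sum_{\ell(\mu)\le m,\ \mu_1\le N}\frac{s_\mu(-M)}{H_\mu^2\,s_{\mu'}(1^N)}.
\]

The measure $\mu_N$ is invariant under transposition and under $Z\mapsto V_1ZV_2$. So the right-hand side of the lemma is the integral of \eqref{eqn: expansion} with $n=m$, $P=\bar\psi\psi$, and $Q=-\bar\omega\omega$. It remains to show that, for $\mu$ in the above range,
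\begin{equation}\label{eqn: selberg}
\int s_\mu(Z^*Z)\,d\mu_N(Z)=\frac{s_\mu(1^m)^2}{s_{\mu'}(1^N)}.
\end{equation}

The eigenvalues of $Z^*Z$ have density proportional to $\prod_{i<j}(t_i-t_j)^2\prod_j(1+t_j)^{-N-2m}$. Put $l_i=\mu_i+m-i$. Absorb one Vandermonde factor into $s_\mu$, and write the other as $\det\big((1+t_j)^{m-i}\big)$. By Andr\'eief's identity, the integral is a constant independent of $\mu$ times the determinant with entries
\[
\int_0^\infty\frac{t^{l_i}\,dt}{(1+t)^{N+m+j}}=\frac{l_i!\,(N+m+j-l_i-2)!}{(N+m+j-1)!}.
\]
Remove the factor $l_i!\,(N+m-1-l_i)!$ from the $i$th row. The $j$th column is then a polynomial in $l_i$ of degree $j-1$, so what remains is a constant multiple of $\prod_{i<j}(l_i-l_j)$. Dividing by the value at $\mu=0$, we find that the integral in \eqref{eqn: selberg} equals
\[
s_\mu(1^m)\prod_{(i,j)\in\mu}\frac{m+j-i}{N+i-j}.
\]
The hook-content formula now gives \eqref{eqn: selberg}. \qed

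\end{document}
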